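\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the Extremality of Simplices\\in Random Simplex Picking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplex conjecture asserts that, among convex bodies of unit volume in $\R^d$, simplices maximise the mean volume of a random simplex and all its higher moments. We prove the conjecture in every dimension for all moments of order $k\geq d^{C}$, where $C$ is an absolute constant. We also prove its local form in every dimension, for every moment and any number of points. In particular, the tetrahedron is a strict local maximiser in the Sylvester--Blaschke problem in three dimensions. The same argument shows that the cube is a strict local maximiser among centrally symmetric bodies, and this includes the isotropic constant. The global conjecture for the first moment is not settled here.
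\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions}
Throughout, $n\geq d\geq 2$ are integers and $k>0$ is real. A convex body $K\subset\R^d$ is a compact convex set with non-empty interior, and $|K|$ is its volume. We write $T_d$ for the regular simplex and $C_d$ for the cube, both of volume one and centred at the origin. Let
\[
\Delta_n(x_0,\ldots,x_n)=|\conv(x_0,\ldots,x_n)|.
\]
Following Beck \cite{Beck}, the \emph{metric moments} of $K$ are
\begin{equation}\label{eq:def}
v_n^{(k)}(K)=\frac{J(K)}{|K|^{n+k+1}},\qquad
J(K)=\int_{K^{n+1}}\Delta_n^k\dd x_0\cdots\mathrm{d}x_n .
\end{equation}
Thus $v_n^{(k)}(K)$ is the $k$-th moment of the fraction of $K$ covered by the convex hull of $n+1$ independent uniform points. For $n=d$ we speak of \emph{volumetric moments}. The functional is affinely invariant, and it is jointly continuous in $k$ and in $K$ with respect to the Hausdorff metric. By the theorems of John and Blaschke, every sequence of convex bodies has a subsequence with affine images converging to a convex body. In particular, $v_n^{(k)}$ attains its maximum.

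We measure the distance of $K$ from the simplices by
\begin{equation}
\eps_T(K)=1-\frac{|K|}{\min\{|T| : T\supset K \text{ is a simplex}\}} .
\end{equation}
For $K=-K$ we define $\eps_C(K)$ in the same way, using parallelotopes centred at the origin. These numbers vanish only for simplices and parallelotopes, respectively. They are at most $d\delta$ if the corresponding Banach--Mazur distance is at most $1+\delta$.

\subsection{Known results}

\subsubsection{Exact values}
In three dimensions,
\begin{equation}\label{eq:values}
v_3^{(1)}(T_3)=\frac{13}{720}-\frac{\pi^2}{15015},\qquad
v_3^{(1)}(C_3)=\frac{3977}{216000}-\frac{\pi^2}{2160},
\end{equation}
by Buchta and Reitzner \cite{BR} and Zinani \cite{Zinani}. Beck \cite{Beck} computed $v_3^{(1)}$ for seven further polyhedra, as well as several odd moments in dimensions up to six. In his table the tetrahedron has the largest value, and the cube has the largest value among the centrally symmetric solids.

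\subsubsection{Extremal bodies}
Ellipsoids minimise $v_n^{(1)}$, as shown by Blaschke \cite{Blaschke} for three points in the plane and by Groemer \cite{Groemer} in general. For the maximum, the \emph{simplex conjecture} states that
\begin{equation}\label{eq:conj}
v_n^{(k)}(K)\leq v_n^{(k)}(T_d),\quad\text{with equality only for simplices.}
\end{equation}
Its classical case is $n=d$, $k=1$. This is Sylvester's problem, because $d+2$ random points of $K$ are in convex position with probability $1-(d+2)v_d^{(1)}(K)$.

In the plane, \eqref{eq:conj} is known for $k\geq1$ through the work of Blaschke \cite{Blaschke}, Dalla and Larman \cite{DL}, Giannopoulos \cite{Gia}, Campi, Colesanti and Gronchi \cite{CCG} and Saroglou \cite{Sar}. Ambrus and B\"or\"oczky \cite{AB} gave a stability version for random triangles. Meckes \cite{Meckes} showed that parallelograms are maximisers among centrally symmetric planar bodies.

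For $d\geq3$ the classical case is listed as open in \cite{BBF,MM}. It holds for polytopes with $d+2$ vertices \cite{DL}, and necessary conditions on maximisers were found in \cite{CCG}. For each fixed $K$, the inequality with $k=1$ holds once $n$ is large enough, depending on $K$ \cite{BB}.

The second moment is special, since
\begin{equation}\label{eq:iso}
v_d^{(2)}(K)=\frac{d+1}{d!}\,L_K^{2d},
\end{equation}
where $L_K$ is the isotropic constant. Maximisers of $L_K$ were studied in \cite{MR,Rad2}. A recent preprint \cite{OpenAI} proves that in each dimension the simplices are the only maximisers of $L_K$, which is \eqref{eq:conj} for $n=d$, $k=2$. The corresponding bound $L_K\leq L_{C_d}=1/\sqrt{12}$ for centrally symmetric bodies remains a conjecture, see \cite{KM}.

\subsection{New results}

\subsubsection{Main theorems}
The first theorem proves the simplex conjecture for all high volumetric moments.

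\begin{theorem}\label{thm:global}
There is an absolute constant $C$ with the following property. If $d\geq2$ and $k\geq d^{C}$, then every convex body $K\subset\R^d$ satisfies
\[
v_d^{(k)}(K)\leq v_d^{(k)}(T_d),
\]
with equality if and only if $K$ is a simplex.
\end{theorem}

The second theorem proves the local form of the conjecture for all values of the parameters.

\begin{theorem}\label{thm:local}
Let $n\geq d\geq2$ and let $I\subset(0,\infty)$ be a compact interval. There are $c,\eps_0>0$, depending only on $d,n,I$, such that the following holds for all $k\in I$ and all convex bodies $K\subset\R^d$.
\begin{enumerate}
\item[(i)] If $\eps_T(K)\leq\eps_0$, then $v_n^{(k)}(K)\leq v_n^{(k)}(T_d)-c\,\eps_T(K)$.
\item[(ii)] If $K=-K$ and $\eps_C(K)\leq\eps_0$, then $v_n^{(k)}(K)\leq v_n^{(k)}(C_d)-c\,\eps_C(K)$.
\end{enumerate}
\end{theorem}

The linear order of the deficit is optimal (Remark \ref{rem:order}). Theorem \ref{thm:local} is the counterpart, for random polytopes, of the local minimality of the cube \cite{NPRZ} and of the simplex \cite{KR} in Mahler's problem. We are not aware of an earlier proof of (i) with $d\geq3$ and $k\neq2$, or of (ii) with $d\geq3$.

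\subsubsection{Three dimensions}
By \eqref{eq:values}, five random points of a convex body that is close enough to a tetrahedron are in convex position with probability at least
\[
\frac{131}{144}+\frac{\pi^2}{3003},
\]
with equality only for tetrahedra. Likewise, Zinani's constant is a strict local maximum of the mean tetrahedron volume among centrally symmetric bodies.

\subsubsection{The second moment and its neighbours}
By \eqref{eq:iso} and Theorem \ref{thm:local}(ii), in every dimension the inequality $L_K\leq1/\sqrt{12}$ holds for all centrally symmetric bodies close enough to a parallelotope, with equality only for parallelotopes. Part (i) has the following global consequence.

\begin{corollary}\label{cor:open}
For fixed $d$ and $n$, the set of $k>0$ for which \eqref{eq:conj} holds for all convex bodies is open. Hence, by \cite{OpenAI}, there is $\delta_d>0$ such that simplices are the only maximisers of $v_d^{(k)}$ for $|k-2|<\delta_d$.
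\end{corollary}

The last sentence is the only place where we use \cite{OpenAI}. Theorem \ref{thm:local} and Corollary \ref{cor:open} are proved in Section \ref{sec:local}, and Theorem \ref{thm:global} in Section \ref{sec:global}. These two sections are independent of each other.

\section{Preliminaries}

\subsection{Pinned moments}

\begin{definition}
The \emph{pinned moment} of $K$ at a point $x\in K$ is
\[
\phi_K(x)=\int_{K^n}\Delta_n^k(x,x_1,\ldots,x_n)\dd x_1\cdots\mathrm{d}x_n .
\]
\end{definition}

It is jointly continuous in $x$ and $k$, and it describes the first variation of $J$. Formulae of this kind go back to Crofton; see \cite{Rad1} for their use with random simplices.

\begin{lemma}\label{lem:var}
Let $L\subset K$ be convex bodies and $R=K\setminus L$. Then
\[
0\leq J(L)-J(K)+(n+1)\int_R\phi_K\leq\binom{n+1}{2}|R|^2|K|^{n+k-1}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of the points $x_0,\ldots,x_n$ that lie in $R$. Then
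$0\leq \mathbf{1}\{\nu=0\}-1+\nu\leq\binom{\nu}{2}$. Multiply by $\Delta_n^k$, which is at most $|K|^k$, and integrate over $K^{n+1}$.
\end{proof}

Let $P$ be $T_d$ or $C_d$ and let $Y$ be uniform on $\partial P$. All facets of $P$ have the same distance from the origin, so for bounded measurable $h$,
\begin{equation}\label{eq:polar}
\int_P h=\E\int_0^1 h(sY)\,d\,s^{d-1}\dd s .
\end{equation}
Put $\bar\phi=\E\,\phi_P(Y)$. By symmetry this is also the mean of $\phi_P$ over any one facet. Apply Lemma \ref{lem:var} to $tP\subset P$, use $J(tP)=t^{d(n+k+1)}J(P)$, divide by $1-t^d$ and let $t\uparrow1$. This gives Crofton's relation
\begin{equation}\label{eq:crofton}
(n+1)\,\bar\phi=(n+k+1)\,J(P).
\end{equation}

The next lemma is the usual cap-cutting condition, compare \cite{MR,Rad1}.

\begin{lemma}\label{lem:extreme}
If $K$ maximises $v_n^{(k)}$ and $x$ is an extreme point of $K$, then
\[
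(n+1)\,\phi_K(x)\geq(n+k+1)\,J(K)/|K|.
\]
\end{lemma}

\begin{proof}
Since $x$ is extreme, hyperplanes cut off from $K$ caps $R\ni x$ of positive volume and arbitrarily small diameter \cite[Section 1.4]{Schneider}. Let $L$ be the remaining convex body. Maximality gives $J(L)\leq J(K)(1-|R|/|K|)^{n+k+1}$. By Lemma \ref{lem:var},
\[
(n+1)\int_R\phi_K\geq J(K)\Big(1-\big(1-|R|/|K|\big)^{n+k+1}\Big).
\]
Divide by $|R|$ and let $R$ shrink to $x$.
\end{proof}

\subsection{Symmetries}
We use two classical facts.
\begin{itemize}
\item For fixed $y_0,\ldots,y_n,w\in\R^d$, the function $\Delta_n(y_0+s_0w,\ldots,y_n+s_nw)$ is convex in $(s_0,\ldots,s_n)$ (Rogers and Shephard \cite{RS}).
\item If $B\subset\R\times\R^n$ is compact and convex with $B=-B$, then the $n$-volume of $\{\tau:(s,\tau)\in B\}$ is even in $s$ and non-increasing in $|s|$ (Brunn's theorem \cite{Schneider}).
\end{itemize}
Their combination is standard in symmetrisation arguments, see \cite{PP}. We need it with one point held fixed, and with strict inequality.

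\begin{lemma}\label{lem:mirror}
Let $w$ be a unit vector and let $P$ be a $d$-polytope that is symmetric in the hyperplane $w^\perp$. Fix $y\in P\cap w^\perp$. On the chord $\{s: y+sw\in P\}$, the function $s\mapsto\phi_P(y+sw)$ is even and non-decreasing in $|s|$. Moreover, $\phi_P(y+sw)>\phi_P(y)$ for $s\neq0$.
\end{lemma}

\begin{proof}
Write $D=P\cap w^\perp$ and $P=\{z+sw: z\in D,\ |s|\leq\ell(z)\}$. The function $\ell$ is continuous on $D$ and positive in its relative interior. For $\mathbf y=(y_1,\ldots,y_n)\in D^n$ and $\tau\in[-1,1]^n$ put
\[
f(s,\tau)=\Delta_n\big(y+sw,\ y_1+\tau_1\ell(y_1)w,\ \ldots,\ y_n+\tau_n\ell(y_n)w\big).
\]
Then
\[
\phi_P(y+sw)=\int_{D^n}\Lambda(s,\mathbf y)\prod_{i=1}^n\ell(y_i)\dd\mathbf y,\qquad
\Lambda(s,\mathbf y)=\int_{[-1,1]^n}f(s,\tau)^k\dd\tau .
\]
The function $f$ is convex, and $f(-s,-\tau)=f(s,\tau)$. By Brunn's theorem, the volume $V(s,t)$ of $\{\tau\in[-1,1]^n: f(s,\tau)\leq t\}$ is even in $s$ and non-increasing in $|s|$. Since
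\[
\Lambda(s,\mathbf y)=\int_0^\infty kt^{k-1}\big(2^n-V(s,t)\big)\dd t,
\]
the first assertion follows.

Now let $0<|s|\leq\ell$, where $\ell=\ell(y)$. As $\Lambda$ is continuous in $\mathbf y$, it suffices to find one $\mathbf y$ with $\Lambda(s,\mathbf y)>\Lambda(0,\mathbf y)$. Choose $y_1,\ldots,y_{d-1}$ so that $y,y_1,\ldots,y_{d-1}$ are affinely independent, and put $y_d=\cdots=y_n=y$. The convex hull is then a simplex with an edge parallel to $w$, and
\[
f(s,\tau)=\kappa\cdot\operatorname{range}(s,\ell\tau_d,\ldots,\ell\tau_n).
\]
Here $\kappa>0$ is a constant, and the range is the largest minus the smallest entry. For $h>0$ the set
\[
Z_s=\{z\in\R^{n-d+1}:\operatorname{range}(s,z)\leq h\}
\]
is a convex body and a translate of $Z_0$. Its projection on each coordinate axis is $[s-h,s+h]$. If $\ell-|s|<h\leq\ell$, then $Z_0$ lies in $[-\ell,\ell]^{n-d+1}$ and $Z_s$ does not. Hence $V(s,\kappa h)<V(0,\kappa h)$ on an interval of values of $h$, as required.
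\end{proof}

\subsection{Circumscribed polytopes}
The following lemma is due to Klee \cite{Klee} for simplices. For parallelotopes it is Auerbach's lemma.

\begin{lemma}\label{lem:klee}
Let $P$ be a simplex of least volume containing $K$. Alternatively, let $K=-K$ and let $P$ be a centred parallelotope of least volume containing $K$. Then $K$ contains the centroid of every facet of $P$.
\end{lemma}

\begin{proof}
For the simplex, choose affine coordinates with $P=\{t_i\geq0,\ \sum t_i\leq1\}$, and suppose that $b=(1/d,\ldots,1/d)\notin K$. Take an affine function that is positive at $b$ and negative on $K$, and write it as $\sum h_it_i+\beta(1-\sum t_i)$. Then $\sum h_i>0$. For small $\delta>0$ and $t\in K$,
\[
\sum(1+\delta h_i)t_i\leq\sum t_i-\delta\beta\Big(1-\sum t_i\Big)\leq1 .
\]
So $K$ lies in a simplex of volume $|P|\prod(1+\delta h_i)^{-1}<|P|$, a contradiction.

For the parallelotope, choose linear coordinates with $P=[-1,1]^d$, and suppose that the $j$-th unit vector is not in $K$. There is a linear form $h$ with $|h|\leq1$ on $K$ whose $j$-th coefficient exceeds $1$. Replacing the constraint $|t_j|\leq1$ by $|h|\leq1$ gives a smaller parallelotope containing $K$.
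\end{proof}

\section{Bodies close to a simplex or a cube}\label{sec:local}

In this section $P$ is $T_d$ or $C_d$, and $\phi=\phi_P$. By Lemma \ref{lem:var} and \eqref{eq:crofton}, removing a thin layer from $P$ lowers the metric moment if the mean of $\phi$ over the layer exceeds $\bar\phi$. The thickness of the layer is a convex function on each facet. We show that every such function is positively correlated with $\phi$.

\subsection{The fundamental chamber of a facet}
Let $F$ be a facet of $P$ and put $m=d-1$. Let $\mathcal G$ be the group of symmetries of $P$ that preserve $F$. The \emph{mirrors} are the fixed hyperplanes of the reflections in $\mathcal G$.

Call a function on $F$ \emph{monotone} if it is $\mathcal G$-invariant and, on every chord of $F$ perpendicular to a mirror, it is a non-decreasing function of the distance from that mirror. Every $\mathcal G$-invariant convex function is monotone. By Lemma \ref{lem:mirror}, so is $\phi$.

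We choose points $b_0,\ldots,b_m\in F$ as follows.
\begin{itemize}
\item For the simplex, $\mathcal G$ permutes the $d$ barycentric coordinates of $F$. The first $d-j$ coordinates of $b_j$ equal $1/(d-j)$ and the others vanish.
\item For the cube, take $F=\{x_d=\frac12\}\cap C_d$, so that $\mathcal G$ consists of the signed permutations of the first $m$ coordinates. The first $j$ of these coordinates of $b_j$ equal $\frac12$ and the others vanish.
\end{itemize}
In both cases $b_0$ is the centroid of $F$, and the images of the chamber $\conv(b_0,\ldots,b_m)$ under $\mathcal G$ tile $F$. We parametrise the chamber by
\[
y(u)=b_0+\sum_{j=1}^m u_j(b_j-b_{j-1}),\qquad 1\geq u_1\geq\cdots\geq u_m\geq0 .
\]

\begin{lemma}\label{lem:order}
If $f$ is monotone and $u\leq u'$ coordinatewise, then $f(y(u))\leq f(y(u'))$.
\end{lemma}

\begin{proof}
For the cube, the $j$-th coordinate of $y(u)$ is $u_j/2$, and we use the mirrors $x_j=0$ one after another.

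For the simplex, the coordinates of $y(u)$ are in non-increasing order, and all partial sums of the coordinates of $b_j-b_{j-1}$ are non-negative. Hence $y(u')$ majorises $y(u)$. By the lemma of Muirhead and Hardy--Littlewood--P\'olya \cite[Section 2.19]{HLP}, one passes from $y(u')$ to $y(u)$ in finitely many steps. Each step replaces a point by a convex combination of itself and its image under a transposition. No such step increases $f$.
\end{proof}

\subsection{A correlation inequality}
We use Harris' inequality: two bounded, coordinatewise non-decreasing functions of independent real random variables have non-negative covariance \cite{EPW}. For a single variable this is Chebyshev's inequality.

\begin{proposition}\label{prop:corr}
There is $\gamma=\gamma(d,n,I)>0$ with the following property. Let $k\in I$, and let $\psi\geq0$ be a continuous convex function on $F$ with $\psi(b_0)=0$. Then, for the uniform distribution on $F$,
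\[
\E[\psi\phi]\geq(\bar\phi+\gamma)\,\E\psi .
\]
\end{proposition}

\begin{proof}
Averaging $\psi$ over $\mathcal G$ changes neither the hypotheses nor the two sides of the inequality. So we may assume that $\psi$ is monotone, and compute all expectations on the chamber.

Substitute $u_j=\rho_1\rho_2\cdots\rho_j$ with $\rho\in[0,1]^m$. The Jacobian is $\prod_j\rho_j^{m-j}$, so $\rho_1,\ldots,\rho_m$ are independent. By Lemma \ref{lem:order}, both $\psi$ and $\phi$ are non-decreasing in each $\rho_j$. Write $\rho'=(\rho_2,\ldots,\rho_m)$, and let $\E_1$ denote expectation in $\rho_1$ alone.

Fix $\rho'$. As $\rho_1$ grows from $0$, the point $y(u)$ moves at constant speed along a ray from $b_0$. Since $\psi$ is convex and $\psi(b_0)=0$, the ratio $\psi/\rho_1$ is non-decreasing in $\rho_1$. Apply Chebyshev's inequality to $\psi/\rho_1$ and $\phi$, under the law of $\rho_1$ weighted by $\rho_1$. This gives
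\begin{equation}\label{eq:cheb}
\E_1[\psi\phi]\geq\E_1\psi\cdot\frac{\E_1[\rho_1\phi]}{\E\rho_1}
=\E_1\psi\cdot\big(\E_1\phi+g(\rho',k)\big),
\end{equation}
where $g(\rho',k)$ is the covariance of $\rho_1$ and $\phi$ given $\rho'$, divided by $\E\rho_1$.

We claim that $g>0$. By Lemma \ref{lem:order}, $\phi$ attains its minimum over $F$ at $b_0$. The point $b_1$ lies off some mirror. If $b'\in F$ is its projection on that mirror, Lemma \ref{lem:mirror} gives
\[
\phi(b_1)>\phi(b')\geq\phi(b_0).
\]
For $\rho_1=1$ we have $u\geq(1,0,\ldots,0)$, and so $\phi(y(u))\geq\phi(b_1)$. Thus, for every $\rho'$, the function $\phi$ is continuous, non-decreasing and non-constant in $\rho_1$. This proves the claim. As $g$ is continuous on the compact set $[0,1]^{m-1}\times I$, its minimum $\gamma$ is positive.

Finally, $\E_1\psi$ and $\E_1\phi$ are non-decreasing functions of $\rho'$. Take expectations in \eqref{eq:cheb} and apply Harris' inequality.
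\end{proof}

\subsection{Contribution from all facets}

\begin{proof}[Proof of Theorem \ref{thm:local}]
After an affine map (a linear one in case (ii)), the smallest circumscribed simplex or parallelotope is $P$. Then $K\subset P$ and $|K|=1-\eps$, where $\eps$ is $\eps_T(K)$ or $\eps_C(K)$. By Lemma \ref{lem:klee}, $K$ contains all facet centroids of $P$. Put $R=P\setminus K$.

Let $\eta>0$, to be fixed below. Every point of $(1+\eta)^{-1}P$ is the centre of a ball in $P$ whose radius depends only on $d$ and $\eta$. If the point is not in $K$, then half of that ball lies in $R$. So $K\supset(1+\eta)^{-1}P$ once $\eps_0$ is small enough in terms of $d$ and $\eta$.

Let $\|\cdot\|_K$ be the gauge function of $K$, and put $\psi=\|\cdot\|_K-1$ on $\partial P$. Then $0\leq\psi\leq\eta$. On each facet, $\psi$ is convex and vanishes at the centroid. Moreover,
\[
R=\{sy:\ y\in\partial P,\ (1+\psi(y))^{-1}<s\leq1\}.
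\]
Put $W=1-(1+\psi)^{-d}$. By \eqref{eq:polar} and the mean value theorem,
\[
\eps=\E\,W(Y),\qquad (1+\eta)^{-d-1}\,d\,\psi\leq W\leq d\,\psi .
\]
Let $\omega(\eta)$ be the maximum of $|\phi(sy)-\phi(y)|$ over $y\in\partial P$, $(1+\eta)^{-1}\leq s\leq1$ and $k\in I$. It tends to zero with $\eta$. Using \eqref{eq:polar} and then Proposition \ref{prop:corr} on each facet, we obtain
\begin{align*}
\int_R\phi&\geq\E[W(Y)\phi(Y)]-\omega(\eta)\eps\\
&\geq(1+\eta)^{-d-1}(\bar\phi+\gamma)\,d\,\E\psi(Y)-\omega(\eta)\eps\\
&\geq\Big((1+\eta)^{-d-1}(\bar\phi+\gamma)-\omega(\eta)\Big)\eps .
\end{align*}
Since $\bar\phi\leq1$, we can fix $\eta$ so that the last expression is at least $(\bar\phi+\gamma/2)\eps$ for all $k\in I$. We also require $n\eps_0\leq\gamma/2$. Lemma \ref{lem:var}, relation \eqref{eq:crofton} and Bernoulli's inequality now give
\begin{align*}
J(K)&\leq J(P)\big(1-(n+k+1)\eps\big)-\frac{n+1}{2}\gamma\eps+\binom{n+1}{2}\eps^2\\
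&\leq J(P)(1-\eps)^{n+k+1}-\frac{n+1}{4}\gamma\eps .
\end{align*}
Dividing by $(1-\eps)^{n+k+1}\leq1$ proves the theorem with $c=(n+1)\gamma/4$.
\end{proof}

\begin{remark}\label{rem:order}
Since $\phi\leq1$, Lemma \ref{lem:var} also gives $v_n^{(k)}(K)\geq J(K)\geq v_n^{(k)}(P)-(n+1)\eps$. Hence the deficit is of exact order $\eps$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Suppose that \eqref{eq:conj} holds for $k$ and fails along a sequence $k_j\to k$. Then there are convex bodies $K_j$, none of them a simplex, with $v_n^{(k_j)}(K_j)\geq v_n^{(k_j)}(T_d)$. After passing to a subsequence and to affine images, $K_j$ converges to a convex body $K$ with $v_n^{(k)}(K)\geq v_n^{(k)}(T_d)$. So $K$ is a simplex, and $0<\eps_T(K_j)\to0$. This contradicts Theorem \ref{thm:local}(i) with $I=[k/2,2k]$.
\end{proof}

\section{High volumetric moments}\label{sec:global}

We now prove Theorem \ref{thm:global}. The extreme points of a maximiser will turn out to form $d+1$ small clusters. The maximiser then differs from a suitable simplex only near the faces of codimension two, and filling in this difference increases the moment.

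Let $n=d$, $N=d+1$ and $\theta=(\log k)/k$. We write $a=O^*(b)$ if $|a|\leq d^{C'}b$ for an absolute constant $C'$. For vectors and matrices this is meant entrywise. Only a fixed number of such estimates will occur. So if $k\geq d^C$ with $C$ large enough, each quantity $O^*(\theta)$ below is smaller than any prescribed negative power of $d$. In particular, the inverse of a matrix $\mathrm{Id}+O^*(\theta)$ of order $N$ has the same form.

\subsection{Barycentric estimates}
We identify a point of a simplex $T$ with the row $x=(x_0,\ldots,x_d)$ of its barycentric coordinates. If $N$ points form the rows of a matrix $X$, then $\Delta_d=|T|\,|\det X|$. Every row satisfies $\|x\|_2^2\leq\max_jx_j\leq1$. By Hadamard's inequality,
\begin{equation}\label{eq:had}
|\det X|\leq\Big(\max_jx_j\Big)^{1/2}\quad\text{for every row $x$ of $X$.}
\end{equation}

For uniform random rows, all diagonal entries of $X$ are at least $1-1/k$ with probability $k^{-dN}$. On this event, by Gershgorin's theorem, all eigenvalues of $X$ have modulus at least $1-2/k$. Therefore
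\begin{equation}\label{eq:lower}
v_d^{(k)}(T_d)\geq k^{-dN}(1-2/k)^{kN}=\exp\big(-O^*(\log k)\big).
\end{equation}

\subsection{Extreme points of a maximiser}
Let $K$ maximise $v_d^{(k)}$. We have to show that $K$ is a simplex.

Let $S\subset K$ be a simplex of largest volume. Then
\[
(|S|/|K|)^k\geq v_d^{(k)}(K)\geq v_d^{(k)}(T_d),
\]
so \eqref{eq:lower} gives $|K|\leq(1+t_0)|S|$ with $t_0=O^*(\theta)$. Suppose that a point of $K$ has a barycentric coordinate $-t<0$ with respect to $S$. The pyramid with this apex over the corresponding facet has volume $t|S|$ and lies in $K$, outside the interior of $S$. Hence $t\leq t_0$. It follows that $K$ lies in the simplex $S'$ obtained by dilating $S$ about its centroid by the factor $1+Nt_0$, and
\begin{equation}\label{eq:Sprime}
|S'|\leq\big(1+O^*(\theta)\big)|K|.
\end{equation}

Let $\lambda'=(\lambda'_0,\ldots,\lambda'_d)$ be the barycentric coordinates of $S'$, and let $p$ be an extreme point of $K$. Lemma \ref{lem:extreme} and \eqref{eq:had} give
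\[
|K|^{d+k}\,v_d^{(k)}(T_d)\leq\frac{J(K)}{|K|}\leq\phi_K(p)\leq|K|^d|S'|^k\Big(\max_j\lambda'_j(p)\Big)^{k/2}.
\]
By \eqref{eq:lower} and \eqref{eq:Sprime},
\begin{equation}\label{eq:cluster}
\max_j\lambda'_j(p)\geq1-O^*(\theta).
\end{equation}
We say that $p$ belongs to \emph{cluster} $i$ if this maximum is attained at $j=i$.

\subsection{A circumscribed simplex}

\begin{lemma}\label{lem:ridge}
There are a simplex $T\supset K$ and a number $s$ with $\theta\leq s=O^*(\theta)$ such that every point of $T\setminus K$ has at least two barycentric coordinates not exceeding $s$.
\end{lemma}

\begin{proof}
Fix $j\in\{0,\ldots,d\}$. The centroid of $S'$ is an interior point of $K$. So the segment joining it to the centroid of the facet $\{\lambda'_j=0\}$ meets $\partial K$ in a point $q_j$, and $\lambda'_i(q_j)\geq1/N$ for all $i\neq j$.

Let $H_j$ be a supporting hyperplane of $K$ at $q_j$. Then $q_j$ is a convex combination of extreme points of $K$ lying in $H_j$. By \eqref{eq:cluster}, an extreme point outside cluster $i$ has $\lambda'_i=O^*(\theta)<1/N$. Hence, for each $i\neq j$, the hyperplane $H_j$ contains an extreme point $p_{ij}$ of cluster $i$. In particular, no cluster is empty. Let $p_{jj}$ be any point of cluster $j$.

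The matrix $Q'_j$ with rows $\lambda'(p_{0j}),\ldots,\lambda'(p_{dj})$ is $\mathrm{Id}+O^*(\theta)$. Let $\mu_j$ be the $j$-th entry of $\lambda'(Q_j')^{-1}$. This affine function equals $1$ at $p_{jj}$ and vanishes at the other $p_{ij}$, which span $H_j$. Therefore $\mu_j\geq0$ on $K$.

We have $(\mu_0,\ldots,\mu_d)=\lambda'M$ with $M=\mathrm{Id}+O^*(\theta)$. Let $\mathbf 1$ be the column of ones, and put $a=M^{-1}\mathbf1=\mathbf1+O^*(\theta)$. The functions $\lambda_j=a_j\mu_j$ are linearly independent, sum to $1$, and are non-negative on $K$. So they are the barycentric coordinates of a simplex $T\supset K$, and $\lambda=\lambda'(\mathrm{Id}+O^*(\theta))$. The matrix $Q_j$ with rows $\lambda(p_{0j}),\ldots,\lambda(p_{dj})$ is again $\mathrm{Id}+O^*(\theta)$, and its $j$-th column vanishes off the diagonal.

Choose $s$ with $\theta\leq s=O^*(\theta)$ so that all entries of all the matrices $Q_j^{-1}-\mathrm{Id}$ have modulus at most $s$. Let $x\in T$, and suppose that $x_i>s$ for all $i$ except possibly $i=j$. Put $\alpha=xQ_j^{-1}$. Then $\sum_i\alpha_i=1$, and
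\[
\alpha_j=x_j/(Q_j)_{jj}\geq0,\qquad \alpha_i\geq x_i-s>0\quad(i\neq j).
\]
Hence $x=\sum_i\alpha_ip_{ij}\in K$.
\end{proof}

From now on we use the barycentric coordinates of $T$, normalise $|T|=1$, and put $R=T\setminus K$ and $\eps=|R|$. Assume for a contradiction that $\eps>0$.

\subsection{The missing volume near a vertex}

\begin{lemma}\label{lem:corner}
After renumbering the vertices of $T$, there is a measurable set $A'\subset R$ with
\[
1-x_0\leq\frac{d+2}{k}\ \text{ on } A',\qquad
|A'|\geq\frac{d^{\,d-2}}{k^ds^2}\cdot\frac{\eps}{N^3}.
\]
\end{lemma}

\begin{proof}
Let $e_0,\ldots,e_d$ be the vertices of $T$. Let $R_i$ be the set of $x\in T$ for which there is an affine function $h$ with
\[
h\leq0\text{ on }K,\qquad h(x)>0,\qquad h(e_i)=\max_Th .
\]
These sets are relatively open in $T$, and their union is $R$. If $x\in R_i$, $x'\in T$ and $x'_j\leq x_j$ for all $j\neq i$, then
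\[
h(x')-h(x)=\sum_{j\neq i}(x_j-x'_j)\big(h(e_i)-h(e_j)\big)\geq0 .
\]
So $R_i$ is closed under decreasing the coordinates other than the $i$-th.

Given $x\in R_i$, put $x'_j=\min(x_j,2s)$ for $j\neq i$. Then $x'\in R$ and $x'_i\geq1-2ds>s$. By Lemma \ref{lem:ridge}, two of the coordinates $x_j$ with $j\neq i$ are at most $s$. After renumbering, the set
\[
A=\{x\in R_0:\ x_1\leq s,\ x_2\leq s\}
\]
therefore has volume at least $\eps/N^3$. Let $A'$ be the image of $A$ under the map
\[
(x_1,\ldots,x_d)\mapsto\Big(\frac{x_1}{ks},\ \frac{x_2}{ks},\ \frac{d}{k}x_3,\ \ldots,\ \frac{d}{k}x_d\Big).
\]
This map increases none of these coordinates, so $A'\subset R_0$. On $A'$ they sum to at most $(d+2)/k$. The Jacobian of the map is $d^{\,d-2}k^{-d}s^{-2}$.
\end{proof}

\subsection{Contribution from the vertices}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By \eqref{eq:lower} we can choose $\tau=O^*(\theta)$ with
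\[
\tau\geq(d+2)/k,\qquad e^{-\tau k/2}\leq J(T)/2 .
\]
The corners $G_i=\{x\in T:x_i\geq1-\tau\}$ are pairwise disjoint, and $A'\subset G_0$.

If a row of $X$ lies in no corner, then $|\det X|\leq(1-\tau)^{1/2}$ by \eqref{eq:had}. If two rows lie in the same corner, their difference has Euclidean norm at most $2\tau$. In that case Hadamard's inequality gives $|\det X|\leq2\tau\leq(1-\tau)^{1/2}$. All these configurations together contribute at most $J(T)/2$ to $J(T)$. Permuting the rows, we get
\begin{equation}\label{eq:two}
J(T)\leq2\,N!\int_{G_0\times G}|\det X|^k,\qquad
J(T)-J(K)\geq N!\int_{A'\times G}|\det X|^k,
\end{equation}
where $G=G_1\times\cdots\times G_d$. The second inequality holds because the $N!$ permuted copies of $A'\times G$ are disjoint and do not meet $K^N$.

Fix the last $d$ rows in $G$ and write
\[
X=\begin{pmatrix}1-t&z\\ \xi&B\end{pmatrix}.
\]
The entries of $z$ are non-negative with sum $t$, and those of $\xi$ lie in $[0,\tau]$. The absolute row sums of $\mathrm{Id}-B$ are at most $2\tau$, so $\|B^{-1}\xi\|_\infty\leq\tau/(1-2\tau)\leq2\tau$. Since $\det X=\det B\cdot(1-t-zB^{-1}\xi)$,
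\begin{equation}\label{eq:schur}
1-(1+2\tau)t\leq\frac{\det X}{\det B}\leq1-(1-2\tau)t .
\end{equation}
On $G_0$ we have $t\leq\tau$, so the lower bound is positive.

The subset of $T$ on which $1-x_0\leq t$ has volume $t^d$. Integrating over the first row, we obtain from \eqref{eq:schur}
\[
\int_{G_0}\Big(\frac{\det X}{\det B}\Big)^k\leq\int_0^\infty e^{-(1-2\tau)kt}\,d\,t^{d-1}\dd t
=\frac{d!}{(1-2\tau)^dk^d}\leq\frac{2\,d!}{k^d}
\]
and
\[
\int_{A'}\Big(\frac{\det X}{\det B}\Big)^k\geq\Big(1-\frac{(1+2\tau)(d+2)}{k}\Big)^k|A'|\geq e^{-d-3}|A'| .
\]
Multiply both estimates by $|\det B|^k$, integrate over $G$, and insert them in \eqref{eq:two}. With Lemma \ref{lem:corner} and $d!\leq e\,d^{\,d+1/2}e^{-d}$, this gives
\[
\frac{J(T)-J(K)}{J(T)}\geq\frac{e^{-d-3}k^d|A'|}{4\,d!}\geq\frac{\eps}{4e^4d^{5/2}N^3s^2}.
\]
Since $s=O^*((\log k)/k)$, the right-hand side exceeds $(k+N)\eps$ when $k\geq d^C$ and $C$ is large enough. By Bernoulli's inequality,
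\[
J(K)<J(T)\big(1-(k+N)\eps\big)\leq J(T)\,|K|^{k+N}.
\]
This says that $v_d^{(k)}(K)<v_d^{(k)}(T_d)$, which contradicts the maximality of $K$. Hence $\eps=0$ and $K=T$. Every maximiser is therefore a simplex, and the theorem follows.
\end{proof}

\section{Final remarks}
Table \ref{tab:status} lists the cases of the conjecture obtained here.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
points & moments & competing bodies & maximiser\\
\hline
$n=d$ & $k\geq d^C$ & all & simplex\\
$n=d$ & $|k-2|<\delta_d$ & all (using \cite{OpenAI}) & simplex\\
$n\geq d$ & $k>0$ & close to a simplex & simplex\\
$n\geq d$ & $k>0$ & symmetric, close to a cube & cube\\
\hline
\end{tabular}
\caption{Maximisers of $v_n^{(k)}$, unique up to affine maps, for every $d\geq2$.}
\label{tab:status}
\end{table}

We have not proved the global inequality for $k=1$, even in three dimensions. Theorem \ref{thm:local} shows that any counterexample lies outside a fixed neighbourhood of the simplex, but we have not estimated the size of that neighbourhood. The only inexplicit step in its proof is the strict inequality in Lemma \ref{lem:mirror}. A quantitative lower bound for $\phi(b_1)-\phi(b_0)$ would make $c$ and $\eps_0$ explicit. Exact formulae for pinned moments, obtained by section integrals as in \cite{Beck}, would be one way to get such a bound.

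The constant $C$ in Theorem \ref{thm:global} is effective, and we have made no attempt to optimise it. The proof needs $k$ to be large in order to confine the extreme points of a maximiser to $d+1$ clusters. It would be interesting to know whether the threshold can be made independent of the dimension.

\end{document}
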